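\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\vol}{{\rm vol}}
\newcommand{\Ham}{{\rm Ham}}
\newcommand{\pr}{{\rm pr}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Least volume of real forms in the complex hyperquadric]{The least volume of Hamiltonian deformations of real forms in the complex hyperquadric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 53D12; Secondary 53C35, 53C65}

\begin{abstract}
Let $S^{k,n-k}=(S^k\times S^{n-k})/\mathbb{Z}_2$, $1\le k\le n/2$, be a real form of the complex hyperquadric $Q_n$. For $n\ge 10$, we prove that every Hamiltonian image of $S^{k,n-k}$ has volume greater than $k+1$ times that of the Lagrangian sphere. This improves the estimate of Iriyeh-Sakai-Tasaki by the factor $k+1$. Moreover, we show that the new bound is optimal up to an error which is exponentially small in $n/k^2$, provided that $k$ is at most a constant multiple of $(n/\log n)^{1/3}$. In particular, we determine the asymptotic value of the least volume for every fixed $k$. The lower bound comes from a sharp Crofton inequality for Lagrangian submanifolds of $Q_n$.
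\end{abstract}

\maketitle

\section{Introduction and main results}

A real form of a Hermitian symmetric space $M$ of compact type is the fixed point set of an anti-holomorphic involutive isometry of $M$. It is a totally geodesic Lagrangian submanifold. In this paper, we study the infimum of the volume among the images of a real form under the group $\Ham(M)$ of Hamiltonian diffeomorphisms.

This variational problem goes back to Oh \cite{Oh}, and its value is known in few cases. The Kleiner-Oh theorem \cite{Oh} states that $\R P^n\subset \C P^n$ realizes the infimum, and Iriyeh-Ono-Sakai \cite{IOS} proved the same for the product of two equators in $S^2\times S^2$. Both proofs combine a Lagrangian intersection theorem with integral geometry. For the parallel problem on torus orbits, see \cite{Gold, IO} and the recent preprint \cite{LMY} on the Clifford torus in $\C P^2$.

The complex hyperquadric $Q_n$ is a natural example of rank two. Up to congruence, its real forms are
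\[
L_k=S^{k,n-k}=(S^k\times S^{n-k})/\mathbb{Z}_2,\qquad 0\le k\le n/2 .
\]
We normalize the metric so that $L_0$ is the unit sphere $S^n$, and put
\[
\cV(k,n):=\inf\{\vol(\phi(L_k)):\phi\in\Ham(Q_n)\}.
\]
By using an integral geometric inequality of L\^e \cite{Le}, Iriyeh-Sakai-Tasaki \cite{IST} proved
\begin{equation}\label{ISTbound}
\cV(k,n)\ge \vol(S^n),
\end{equation}
which settles the case $k=0$. On the other hand, $L_k$ is Hamiltonian unstable if $k\ge1$ and $n-2k\ge 3$ (see \cite{Oh, AO}). In this range, the real form itself is not even a candidate for the minimizer. Furthermore, for fixed $k\ge 1$ and $n\to\infty$, the trivial upper bound satisfies
\begin{equation}\label{trivial}
\frac{\vol(L_k)}{\vol(S^n)}\sim\frac{\vol(S^k)}{2}\Big(\frac{n}{2\pi}\Big)^{k/2},
\end{equation}
and hence it is far from \eqref{ISTbound}. Our purpose is to close this gap in high dimensions.

\subsection{Intersection theorem and kinematic formula}
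We rely on two known results. Write $Q_n=G/K$ with $G=SO(n+2)$ and $K=SO(2)\times SO(n)$. The sum of the $\mathbb{Z}_2$-Betti numbers of $L_k$ is $2(k+1)$. The first result is the generalized Arnold-Givental inequality of \cite{IST}, specialized to $Q_n$. It builds on Tasaki's description of the intersection of two real forms \cite{Tas}.

\begin{theorem}[\cite{IST}]\label{Thm:IST}
Let $n\ge3$, $0\le k\le l\le n/2$, $\phi\in\Ham(Q_n)$ and $g\in G$. If $\phi(L_k)$ and $gL_l$ are transversal, then $\#(\phi(L_k)\cap gL_l)\ge 2(k+1)$.
\end{theorem}

For real $n$-planes $V,W$ in the tangent space $T_oQ_n$ at the origin, let $|V\wedge W|$ be the volume spanned by an orthonormal basis of $V$ together with one of $W$. We put $\sigma(V,W):=\int_K|V\wedge hW|\,dh$. Haar measures always have total mass one. Planes at other points are first moved to $o$ by elements of $G$. The second result is Howard's kinematic formula.

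\begin{theorem}[\cite{How}]\label{Thm:How}
There is a constant $c>0$, depending only on $n$, such that any two closed $n$-dimensional submanifolds $L,N$ of $Q_n$ satisfy
\[
\int_G\#(L\cap gN)\,dg=c\int_L\int_N\sigma(T_aL,T_bN)\,db\,da .
\]
\end{theorem}

\subsection{Main results}
The estimate \eqref{ISTbound} is obtained by taking $N=L_0$, for which Theorem \ref{Thm:IST} provides only two intersection points. We take instead the real form $N=L_m$, where
\[
m:=\lfloor n/2\rfloor .
\]
Then all $2(k+1)$ points are available, but we have to maximize a much less explicit integrand. We show that its maximum is attained at the tangent planes of the sphere, and not at those of $L_m$.

\begin{theorem}[Theorem \ref{main1b}]\label{main1}
Let $n\ge10$. Every closed connected Lagrangian submanifold $L$ of $Q_n$ satisfies
\[
\int_G\#(L\cap gL_m)\,dg\le \frac{2\,\vol(L)}{\vol(S^n)} .
\]
Equality holds if and only if $L$ is congruent to $L_0$.
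\end{theorem}

This yields the following lower bound for all real forms.

\begin{theorem}[Theorem \ref{main2b}]\label{main2}
Let $n\ge10$ and $1\le k\le n/2$. Then
\[
\vol(\phi(L_k))>(k+1)\vol(S^n)\quad\text{for any }\phi\in\Ham(Q_n).
\]
\end{theorem}

Next, we construct Hamiltonian images of $L_k$ whose volume is concentrated on $k+1$ Lagrangian spheres. They show that the constant $k+1$ is the correct one.

\begin{theorem}[Theorem \ref{main3b}]\label{main3}
Let $n\ge10$ and $1\le k\le n/2$. Then
\[
k+1\le\frac{\cV(k,n)}{\vol(S^n)}\le k+1+2(6000n)^{k/2}e^{-n/(10k^2)} .
\]
If $10k^3\log(6000n)\le n$, the last term is at most $2e^{-n/(20k^2)}$. In particular, for every fixed $k\ge1$,
\[
\lim_{n\to\infty}\frac{\cV(k,n)}{\vol(S^n)}=k+1 .
\]
\end{theorem}

Let us comment on the scope of these statements.
\begin{itemize}
\item[(1)] In view of \eqref{trivial}, Hamiltonian deformations reduce the volume of $L_k$ by a factor of order $n^{k/2}$, and no further. The limit in Theorem \ref{main3} is half the total $\mathbb{Z}_2$-Betti number of $L_k$.
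\item[(2)] Theorem \ref{main1} needs some restriction on the dimension. For $n=2$ and $L=L_1$, its left hand side is $4$ and its right hand side is $\pi$. We do not treat $3\le n\le 9$.
\item[(3)] We do not determine the exact value of $\cV(k,n)$ for a given $n$. Also, our upper bound gives no information when $k$ is comparable to $n$. For such $k$, including the Einstein real form $S^{k,k}$, our contribution is Theorem \ref{main2} only.
\end{itemize}

\subsection{Organization}
Section \ref{Sec:prelim} collects elementary facts on $Q_n$ and its Lagrangian planes. In Section \ref{Sec:integrand}, we find the maximum of the Crofton integrand. Theorems \ref{main1} and \ref{main2} are deduced in Section \ref{Sec:lower}. In Section \ref{Sec:upper}, we construct the deformations and prove Theorem \ref{main3}. An identity for Legendre functions, which is used in Section \ref{Sec:integrand}, is verified in the Appendix.

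\section{Preliminaries on the complex hyperquadric}\label{Sec:prelim}

\subsection{The K\"ahler structure and real forms}
We regard $Q_n$ as the Grassmannian of oriented $2$-planes in $\R^{n+2}$. Namely, it is the quotient of
\[
\widetilde Q_n:=\{z=x+iy: x,y\in\R^{n+2}\text{ are orthonormal}\}
\]
by the scalar action of $S^1$. Put $E_z:=\{x,y\}^\perp\subset\R^{n+2}$, and let $\pr_z$ be the orthogonal projection onto $E_z\otimes\C$. We identify $T_{[z]}Q_n$ with the Hermitian vector space $E_z\otimes\C$, so that the differential of $\widetilde Q_n\to Q_n$ is $\pr_z$. Replacing $z$ by $e^{it}z$ multiplies this identification by $e^{it}$. The K\"ahler form $\omega$ pulls back to $\sum_j dx_j\wedge dy_j$. The group $K$ acts on $T_oQ_n=\C^n$ by the maps $e^{it}A$ with $A\in SO(n)$.

With respect to $\R^{n+2}=\R^{k+1}\oplus\R^{n-k+1}$, the real form $L_k$ is
\[
L_k=\{[x+i\eta]:x\in S^k,\ \eta\in S^{n-k}\}.
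\]
Its tangent space is $T_xS^k\oplus iT_\eta S^{n-k}$. Thus every tangent plane of $L_k$ is $G$-equivalent to $P\oplus iP^\perp$, where $P\subset\R^n$ is a $k$-plane.

For a unit vector $v$, let $\Sigma_v$ be the set of oriented planes containing $v$. These are the submanifolds congruent to $L_0$. Two distinct ones meet in exactly two points.

\begin{lemma}\label{Lem:two}
For almost every $g\in G$, we have $\#(L_0\cap gL_m)=2$.
\end{lemma}
\begin{proof}
Let $L_0=\Sigma_v$ and $F=g\R^{m+1}$. The elements of $gL_m$ are the oriented planes spanned by a line in $F$ and a line in $F^\perp$. For almost every $g$, both components of $v$ in $F\oplus F^\perp$ are nonzero. Such a plane contains $v$ if and only if it is spanned by these components, and it has two orientations.
\end{proof}

\subsection{Lagrangian planes}
For $\theta\in\R^n$, we put
\[
V_\theta:={\rm diag}(e^{i\theta_1},\dots,e^{i\theta_n})\R^n .
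\]
Every Lagrangian plane in $\C^n$ is $SO(n)$-equivalent to some $V_\theta$. Indeed, the plane $U\R^n$ with $U\in U(n)$ is determined by the symmetric unitary matrix $UU^T$, which can be diagonalized by a real rotation.

We call a Lagrangian plane in $T_{[z]}Q_n$ {\it isoclinic} if it is of the form $e^{it}E_z$. Thus $V_\theta$ is isoclinic if and only if all $e^{2i\theta_j}$ coincide. The $\theta_j$ are essentially the angle functions of \cite{LMVVW}, where a statement equivalent to the next lemma appears. We include a short proof.

\begin{lemma}\label{Lem:iso}
Let $n\ge2$. A closed connected Lagrangian submanifold $L$ of $Q_n$ has only isoclinic tangent planes if and only if it is congruent to $L_0$.
\end{lemma}
\begin{proof}
The ``if'' part is clear. Conversely, suppose that all tangent planes are isoclinic. Locally, we can choose a smooth lift $z=x+iy$ of $L$ such that $TL=E_z$. Put $\alpha:=\langle y,dx\rangle$. Then
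\[
dx=\alpha y+\vartheta,\qquad dy=-\alpha x,
\]
where $\vartheta:TL\to E_z$ is an isomorphism. The $E_z$-component of $d(dy)=0$ reads $\alpha\wedge\vartheta=0$. Since $n\ge2$, we get $\alpha=0$. Hence $y$ is constant, and $L$ is locally contained in $\Sigma_y$. Distinct spheres have finite intersection and $L$ is connected, so a single sphere contains $L$. Being open and closed in it, $L$ equals this sphere.
\end{proof}

\section{The Crofton integrand}\label{Sec:integrand}

Let $P\subset\R^n$ be a uniformly distributed random $m$-plane. For a Lagrangian plane $V\subset\C^n$, we abbreviate
\[
\sigma(V):=\sigma(V,P\oplus iP^\perp),
\]
which does not depend on $P$. In this section, we prove the following.

\begin{proposition}\label{Prop:key}
Let $n\ge10$. Then $\sigma(V)\le\sigma(\R^n)$ for every Lagrangian plane $V$. Equality holds if and only if $V$ is isoclinic.
\end{proposition}

\subsection{A determinantal formula}
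Put $c_j:=\cos\theta_j$ and $s_j:=\sin\theta_j$. For $I\subset\{1,\dots,n\}$, we write $s_I:=\prod_{j\in I}s_j$, and similarly $c_I$. Let $p_I$, $|I|=m$, be the Pl\"ucker coordinates of $P$, normalized by $\sum_Ip_I^2=1$. We define
\[
D(\theta,P):=\sum_{|I|=m}p_I^2\,s_Ic_{I^c},\qquad \Delta(\theta):=\E|D(\theta,P)| .
\]
We also put $\one:=(1,\dots,1)$.

\begin{lemma}\label{Lem:det}
We have $\displaystyle\sigma(V_\theta)=\frac1{2\pi}\int_0^{2\pi}\Delta(\theta+t\one)\,dt$.
\end{lemma}
\begin{proof}
Let $\Pi$ be the orthogonal projection of $\R^n$ onto $P$, and put $C={\rm diag}(c_j)$ and $S={\rm diag}(s_j)$. The projection from $V_\theta$ to the orthogonal complement $iP\oplus P^\perp$ of $P\oplus iP^\perp$ sends $(C+iS)u$ to $i\Pi Su+(1-\Pi)Cu$. Hence
\[
|V_\theta\wedge(P\oplus iP^\perp)|=|\det(\Pi S+(1-\Pi)C)| .
\]
Write $\Pi=YY^T$, where $Y$ is an $n\times m$ matrix with orthonormal columns. If $C$ is invertible, Sylvester's identity shows that this determinant is $\det C\cdot\det(Y^TSC^{-1}Y)$. By the Cauchy-Binet formula, it equals $D(\theta,P)$. The general case follows by continuity. Averaging over $K$ gives the lemma.
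\end{proof}

It is convenient to realize $P$ as the column space of an $n\times m$ matrix $X$ with independent standard Gaussian entries. Then $P$ is independent of $X^TX$. Denoting by $X_I$ the submatrix with rows in $I$, we have
\begin{equation}\label{gauss}
\widetilde D:=\sum_{|I|=m}\det(X_I)^2s_Ic_{I^c}=\det(X^TX)\,D(\theta,P).
\end{equation}
Moreover, $\E\det(X_I)^2=m!$ and $\E\det(X^TX)=m!\binom nm$.

\subsection{The second moment}
In this subsection and the next, we assume $n=2m$. For a continuous function $u$ on the circle with Fourier coefficients $u_j$, we put
\begin{equation}\label{defB}
\begin{split}
B[u]&:=\frac{2}{(2\pi)^2}\int_0^{2\pi}\!\!\int_0^{2\pi}u(\alpha)u(\beta)\,(1-\cos(\alpha-\beta))^2\,d\alpha\,d\beta\\
&\phantom{:}=3u_0^2-4u_1u_{-1}+u_2u_{-2}.
\end{split}
\end{equation}
Since the kernel is nonnegative, $|u|\le v$ implies $|B[u]|\le B[v]$.

The next formula is an instance of the duality for zonal polynomials (cf.\ \cite[Ch.\ VI, VII]{Mac}). We prove it directly.

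\begin{lemma}\label{Lem:second}
For $\rho>0$, put $F_\rho(\alpha):=(\rho e^{i\alpha})^{-m}\prod_{j=1}^n(c_j+s_j\rho e^{i\alpha})$. Then
\[
4^m\,\E D(\theta,P)^2=\frac{B[F_\rho]}{B[(1+\cos\alpha)^m]} .
\]
\end{lemma}
\begin{proof}
Let $|I|=|J|=m$ and $|I\setminus J|=d$. We apply the Gram-Schmidt process to $X_I$ and $X_J$, starting with their common rows. These rows contribute independent $\chi^2$ factors with $m,m-1,\dots,d+1$ degrees of freedom. The remaining rows contribute two independent $d\times d$ Gaussian determinants. Thus
\[
\E\big[\det(X_I)^2\det(X_J)^2\big]=(d!)^2\prod_{\nu=d+1}^m\nu(\nu+2)=\frac{m!\,(m+2)!}{(d+1)(d+2)} .
\]
By \eqref{gauss}, $\E D^2$ is therefore a constant multiple of
\begin{equation}\label{sumIJ}
\sum_{I,J}\frac{s_Ic_{I^c}\,s_Jc_{J^c}}{(d+1)(d+2)},\qquad d=|I\setminus J|,
\end{equation}
as a polynomial in independent variables $c_j,s_j$.

Put $e_l:=\sum_{|I|=l}s_Ic_{I^c}$. The $j$-th Fourier coefficient of $F_\rho$ is $\rho^je_{m+j}$, and hence
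\[
B[F_\rho]=3e_m^2-4e_{m-1}e_{m+1}+e_{m-2}e_{m+2}.
\]
Consider a monomial containing $s_j^2$ for $m-d$ indices, $s_jc_j$ for $2d$ indices, and $c_j^2$ for the other $m-d$ indices. It arises from $\binom{2d}{d}$ pairs $(I,J)$ in \eqref{sumIJ}. Its coefficient in $B[F_\rho]$ is
\[
3\binom{2d}{d}-4\binom{2d}{d+1}+\binom{2d}{d+2}=\frac{6}{(d+1)(d+2)}\binom{2d}{d}.
\]
So $\E D^2$ is a constant multiple of $B[F_\rho]$. To find the constant, we set $c_j=s_j=\rho=1$. Then $D=1$ and $F_1=2^m(1+\cos\alpha)^m$.
\end{proof}

We also need the following identity, whose proof is given in the Appendix.

\begin{lemma}\label{Lem:Legendre}
Put $\tau_l:=4^{-l}\binom{2l}{l}\frac{(m+l+2)!}{(l+2)!}$. For $a\ge|b|$, we have
\[
\frac{B[(a+b\cos\alpha)^m]}{B[(1+\cos\alpha)^m]}=\sum_{l=0}^m\binom ml\frac{\tau_l}{\tau_m}\,b^{2l}(a^2-b^2)^{m-l}.
\]
\end{lemma}

\subsection{The case of even dimension}
We put
\[
I_m:=\frac1\pi\int_0^\pi\sin^mt\,dt,\qquad
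\kappa:=\begin{cases}35/54&\text{if }m=5,\\ 2/3&\text{if }m\ge6.\end{cases}
\]

\begin{lemma}\label{Lem:kappa}
Let $m\ge5$. Then $\tau_l/\tau_m\le\kappa^{m-l}$ for $0\le l\le m$, and $\kappa^{m/2}<I_m$.
\end{lemma}
\begin{proof}
For $1\le l\le m$, we have
\[
\kappa_l:=\frac{\tau_{l-1}}{\tau_l}=\frac{2l(l+2)}{(2l-1)(m+l+2)} .
\]

First, let $m\ge6$. The inequality $\kappa_l\le2/3$ means $3l(l+2)\le(2l-1)(m+l+2)$. For $l\le4$, it follows from $m\ge6$. For $l\ge5$, it follows from $m\ge l$ and $l^2-4l-2>0$. This proves the first assertion. The second one follows by induction from
\[
I_6=\frac5{16}>\Big(\frac23\Big)^3,\qquad I_7=\frac{32}{35\pi}>\Big(\frac23\Big)^{7/2},\qquad \frac{I_{m+2}}{I_m}=\frac{m+1}{m+2}>\frac23 .
\]

Next, let $m=5$. Then $(\kappa_1,\dots,\kappa_5)=(\frac34,\frac{16}{27},\frac35,\frac{48}{77},\frac{35}{54})$. We have $\kappa_l\le\kappa$ for $l\ge2$, and $\kappa_1\kappa_2\kappa_3=4/15<\kappa^3$. This gives the first assertion. Finally, $\kappa^5<0.1144<0.1152<(16/15\pi)^2=I_5^2$.
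\end{proof}

The following estimate involves $\theta$ only through its first moment, and it is an equality for isoclinic planes.

\begin{proposition}\label{Prop:even}
Let $n=2m\ge10$. Write $\frac1n\sum_je^{2i\theta_j}=\mu e^{2i\theta_0}$ with $0\le\mu\le1$. Then, for any $t\in\R$,
\[
2^m\Delta(\theta+t\one)\le\mu^2\,|\sin2(t+\theta_0)|^m+(1-\mu^2)\,\kappa^{m/2}.
\]
\end{proposition}
\begin{proof}
We may assume $t=0$. Put $\psi:=2\theta_0$. By continuity, we may also assume $\mu|\cos\psi|<1$. The averages of $c_j^2$, $s_j^2$ and $2c_js_j$ over $j$ are $\frac12(1+\mu\cos\psi)$, $\frac12(1-\mu\cos\psi)$ and $\mu\sin\psi$, respectively. We choose $\rho>0$ by
\[
\rho^2=\frac{1+\mu\cos\psi}{1-\mu\cos\psi}.
\]
Then the inequality of arithmetic and geometric means gives
\[
|F_\rho(\alpha)|=\prod_{j=1}^{2m}\big(\rho^{-1}c_j^2+\rho s_j^2+2c_js_j\cos\alpha\big)^{1/2}\le(a+b\cos\alpha)^m,
\]
where $a=(1-\mu^2\cos^2\psi)^{1/2}$ and $b=\mu\sin\psi$. Note that $a^2-b^2=1-\mu^2$. By Lemmas \ref{Lem:second}, \ref{Lem:Legendre} and \ref{Lem:kappa},
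\[
4^m\Delta(\theta)^2\le4^m\E D^2\le\frac{B[(a+b\cos\alpha)^m]}{B[(1+\cos\alpha)^m]}\le\big(\mu^2\sin^2\psi+(1-\mu^2)\kappa\big)^m .
\]
We take square roots and use the convexity of $u\mapsto u^{m/2}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop:key} for even $n$]
We have $D(t\one,P)=2^{-m}\sin^m2t$ for every $P$. Hence $\sigma(\R^n)=2^{-m}I_m$. By Lemma \ref{Lem:det} and Proposition \ref{Prop:even},
\[
2^m\sigma(V_\theta)\le\mu^2I_m+(1-\mu^2)\kappa^{m/2}\le I_m .
\]
The last inequality is strict unless $\mu=1$, that is, unless $V_\theta$ is isoclinic. Conversely, isoclinic planes are $K$-equivalent to $\R^n$.
\end{proof}

\subsection{The case of odd dimension}
Now let $n=2m+1$. We denote by $\theta^{(j)}\in\R^{2m}$ the vector obtained from $\theta$ by deleting $\theta_j$. Then $\Delta(\theta^{(j)})$ is defined by means of random $m$-planes in $\R^{2m}$.

\begin{lemma}\label{Lem:peel}
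We have $\displaystyle\Delta(\theta)\le\frac1n\sum_{j=1}^n|c_j|\,\Delta(\theta^{(j)})$.
\end{lemma}
\begin{proof}
Let $\widetilde D^{(j)}$ be the sum in \eqref{gauss} for $\theta^{(j)}$ and the matrix $X$ with its $j$-th row deleted. Each $I$ misses exactly $m+1$ indices, so $(m+1)\widetilde D=\sum_jc_j\widetilde D^{(j)}$. Taking expectations of absolute values, we obtain
\[
(m+1)\binom{2m+1}{m}\Delta(\theta)\le\binom{2m}{m}\sum_j|c_j|\,\Delta(\theta^{(j)}).
\]
It remains to note that $(m+1)\binom{2m+1}{m}=n\binom{2m}{m}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop:key} for odd $n$]
We put
\[
J(\gamma):=\frac1{2\pi}\int_0^{2\pi}|\cos(t+\gamma)|\,|\sin2t|^m\,dt .
\]
Since $D(t\one,P)=\sin^mt\cos^{m+1}t$, we have $\sigma(\R^n)=2^{-m}J(0)$.

The function $|\sin2t|$ has period $\pi/2$. Therefore, in the definition of $J(\gamma)$, we may replace $|\cos(t+\gamma)|$ by
\[
\tfrac12\big(|\cos(t+\gamma)|+|\sin(t+\gamma)|\big)=\tfrac12\big(1+|\sin2(t+\gamma)|\big)^{1/2}.
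\]
For $\gamma=0$, both factors of the integrand are then increasing functions of $|\sin2t|$. The rearrangement inequality \cite[Ch.\ X]{HLP} shows $J(\gamma)\le J(0)$. Averaging over $\gamma$, we also get $\frac2\pi I_m\le J(0)$. Hence $\frac2\pi\kappa^{m/2}<J(0)$ by Lemma \ref{Lem:kappa}.

Let $\mu_j$ be the number $\mu$ of Proposition \ref{Prop:even} for $\theta^{(j)}$. By that proposition and Lemmas \ref{Lem:det} and \ref{Lem:peel},
\[
2^m\sigma(V_\theta)\le\frac1n\sum_{j=1}^n\Big(\mu_j^2J(0)+(1-\mu_j^2)\frac2\pi\kappa^{m/2}\Big)\le J(0).
\]
Equality forces $\mu_j=1$ for every $j$, and then all $e^{2i\theta_j}$ coincide. The converse is the same as in the even case.
\end{proof}

\section{Lower bounds for the volume}\label{Sec:lower}

\subsection{Proof of Theorem \ref{main1}}

\begin{theorem}\label{main1b}
Let $n\ge10$, and let $L$ be a closed connected Lagrangian submanifold of $Q_n$. Then
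\[
\int_G\#(L\cap gL_m)\,dg\le\frac{2\,\vol(L)}{\vol(S^n)},
\]
with equality if and only if $L$ is congruent to $L_0$.
\end{theorem}
\begin{proof}
All tangent planes of $L_m$ are $G$-equivalent to $P\oplus iP^\perp$. Hence Theorem \ref{Thm:How} gives
\[
\int_G\#(L\cap gL_m)\,dg=c\,\vol(L_m)\int_L\sigma(T_aL)\,da .
\]
Applying this to $L=L_0$ and using Lemma \ref{Lem:two}, we find
\[
2=c\,\vol(L_m)\,\sigma(\R^n)\,\vol(S^n).
\]
The inequality now follows from Proposition \ref{Prop:key}. Since $\sigma$ is continuous, equality holds if and only if every tangent plane of $L$ is isoclinic. Lemma \ref{Lem:iso} completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{main2}}

\begin{theorem}\label{main2b}
Let $n\ge10$, $1\le k\le n/2$ and $\phi\in\Ham(Q_n)$. Then $\vol(\phi(L_k))>(k+1)\vol(S^n)$.
\end{theorem}
\begin{proof}
By Sard's theorem, $L:=\phi(L_k)$ is transversal to $gL_m$ for almost every $g$. Since $k\le m$, Theorem \ref{Thm:IST} shows that
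\[
\int_G\#(L\cap gL_m)\,dg\ge2(k+1).
\]
The total $\mathbb{Z}_2$-Betti number of $L$ is $2(k+1)>2$, so $L$ is not a sphere. Thus the inequality of Theorem \ref{main1b} is strict for $L$, and the assertion follows.
\end{proof}

\section{Deformations of small volume}\label{Sec:upper}

Throughout this section, we assume $n\ge10$ and $1\le k\le n/2$.

\subsection{Lagrangian submanifolds associated with functions on $\R P^k$}
Let $f$ be a smooth even function on $S^k$ with $|\nabla f|<1$. We write $\xi:=\nabla f(x)\in\R^{k+1}$ and $\rho:=(1-|\xi|^2)^{1/2}$, and denote by $H$ the Hessian of $f$, as an endomorphism of $T_xS^k$. Consider the map
\[
\iota_f:(S^k\times S^{n-k})/\{\pm1\}\to Q_n,\qquad [x,\eta]\mapsto[x+i(\xi+\rho\eta)] .
\]
It is well defined because $\xi(-x)=-\xi(x)$. The image of $\iota_0$ is $L_k$.

\begin{proposition}\label{Prop:Lf}
The image $L^f$ of $\iota_f$ is a Hamiltonian image of $L_k$, and
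\[
\vol(L^f)=\frac{\vol(S^{n-k})}{2}\int_{S^k}\rho^{\,n-k-1}\,\big|\det(1-\xi\xi^T+iH)\big|\,dx .
\]
\end{proposition}
\begin{proof}
Put $y:=\xi+\rho\eta$ and $z:=x+iy$. Since $\langle y,dx\rangle=df$ is closed, $\iota_f^*\omega=0$.

We compute the differential. We have $E_z=T_\eta S^{n-k}\oplus E'$, where $E'$ is the orthogonal complement of $y$ in $T_xS^k\oplus\R\eta$. A variation $w$ of $\eta$ is sent to $i\rho w$. For a variation $v$ of $x$, we have
\[
\pr_z(\dot x)=v-\langle\xi,v\rangle y,\qquad \pr_z(\dot y)=Hv+\dot\rho\,\eta,
\]
and both vectors lie in $E'$. The orthogonal projection $E'\to T_xS^k$ sends them to $(1-\xi\xi^T)v$ and $Hv$, respectively. Its determinant has absolute value $\langle y,\eta\rangle=\rho$. Hence the complex determinant of $d\iota_f$ has absolute value
\[
\rho^{\,n-k}\rho^{-1}|\det(1-\xi\xi^T+iH)| .
\]
This is nonzero because $1-\xi\xi^T$ is positive definite. So $\iota_f$ is a Lagrangian immersion, and the above number is its volume density.

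Suppose that $z'=e^{it}z$ for two lifts of the above form. The real part of $z'$ lies in $\R^{k+1}$, whereas the real part of $e^{it}z$ has the component $-\rho\sin t\,\eta$ in $\R^{n-k+1}$. Thus $z'=\pm z$. Therefore $\iota_f$ is an embedding, and the volume formula follows.

Finally, consider the Lagrangian isotopy $\iota_{tf}$, $0\le t\le1$. The contraction of $\omega$ with its velocity pulls back to $-\langle\partial_ty,dx\rangle=-df$, which is exact. An exact isotopy of closed embedded Lagrangian submanifolds is induced by an ambient Hamiltonian isotopy (see \cite[Section 6.1]{Pol}).
\end{proof}

We shall compare this formula with the identity
\begin{equation}\label{sphere}
\vol(S^n)=\vol(S^{n-k})\int_{B^k}(1-|\xi|^2)^{(n-k-1)/2}\,d\xi,
\end{equation}
where $B^k$ is the unit ball. The weight is concentrated near $\xi=0$. So we look for a function with $k+1$ critical points on $\R P^k$, whose gradient is small only very close to these points.

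\subsection{Choice of the function}
Let $x_0,\dots,x_k$ be the coordinates of $\R^{k+1}$. For $1\le j\le k$, we put
\[
r_j:=x_0^2+\dots+x_{j-1}^2,\qquad x^{[j]}:=(x_0,\dots,x_{j-1},0,\dots,0).
\]
For $0<\epsilon<1/8$, we define
\[
f_\epsilon:=\frac1k\sum_{j=1}^kg_\epsilon(r_j),\qquad g_\epsilon(r):=\int_0^r\frac{du}{2\sqrt{u(1-u)+\epsilon}} .
\]
On $S^k$, we have $\nabla r_j=2(x^{[j]}-r_jx)$. Hence
\[
\langle\nabla r_j,\nabla r_l\rangle=4r_j(1-r_l)\ge0\qquad(j\le l).
\]
In particular, $|\nabla g_\epsilon(r_j)|^2=r_j(1-r_j)/(r_j(1-r_j)+\epsilon)<1$, and we obtain
\begin{equation}\label{grad}
\frac1{k^2}\sum_{j=1}^k\frac{r_j(1-r_j)}{r_j(1-r_j)+\epsilon}\le|\nabla f_\epsilon|^2<1 .
\end{equation}
Thus Proposition \ref{Prop:Lf} applies to $f_\epsilon$. We denote the integrand in that proposition by
\[
\Theta_\epsilon:=\rho^{\,n-k-1}|\det(1-\xi\xi^T+iH)| .
\]

Let $U_\epsilon$ be the union of the $2(k+1)$ spherical caps
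\[
\{x\in S^k:\ \pm x_l\ge\sqrt{1-4\epsilon}\},\qquad 0\le l\le k .
\]

\begin{lemma}\label{Lem:caps}
We have
\[
\limsup_{\epsilon\to0}\frac{\vol(S^{n-k})}{2}\int_{U_\epsilon}\Theta_\epsilon\,dx\le(k+1)\vol(S^n).
\]
\end{lemma}
\begin{proof}
On a cap with index $l$, we use the coordinates $u_\nu:=x_\nu/\sqrt\epsilon$, $\nu\ne l$, which range over $|u|\le2$. Then
\[
r_j=\epsilon\sum_{\nu<j}u_\nu^2\quad(j\le l),\qquad 1-r_j=\epsilon\sum_{\nu\ge j}u_\nu^2\quad(j>l).
\]
As $\epsilon\to0$, the function $\epsilon^{-1/2}g_\epsilon(\epsilon a)$ converges smoothly to $\sqrt{1+a}-1$ for $0\le a\le4$. Moreover, $g_\epsilon(1)-g_\epsilon(r)=g_\epsilon(1-r)$. Hence, after subtracting a constant, $\epsilon^{-1/2}f_\epsilon$ converges in $C^2(\{|u|\le2\})$ to
\[
\Phi(u):=\frac1k\sum_{j=1}^l\Big(1+\sum_{\nu<j}u_\nu^2\Big)^{1/2}-\frac1k\sum_{j=l+1}^k\Big(1+\sum_{\nu\ge j}u_\nu^2\Big)^{1/2}.
\]
The metric of $S^k$ divided by $\epsilon$ converges smoothly to the Euclidean metric. It follows that $\xi\to\nabla\Phi$ and $\sqrt\epsilon H\to\nabla^2\Phi$ uniformly, and that $dx=\epsilon^{k/2}(1+o(1))\,du$. So the integral of $\Theta_\epsilon$ over the cap converges to
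\begin{equation}\label{caplimit}
\int_{|u|\le2}(1-|\nabla\Phi|^2)^{(n-k-1)/2}\,|\det\nabla^2\Phi|\,du .
\end{equation}

The function $\Phi$ is a strictly convex function of $(u_\nu)_{\nu<l}$ minus a strictly convex function of $(u_\nu)_{\nu>l}$. Therefore $\nabla\Phi$ is injective, and it takes values in $B^k$. By the change of variables $\xi=\nabla\Phi$, the integral \eqref{caplimit} is at most the integral in \eqref{sphere}. Summing over the caps proves the lemma.
\end{proof}

\begin{lemma}\label{Lem:out}
On $S^k\setminus U_\epsilon$, we have $\rho^{\,n-k-1}\le e^{-n/(10k^2)}$.
\end{lemma}
\begin{proof}
Suppose that $r_j(1-r_j)\le\epsilon$ for every $j$. Then each $r_j$ lies in $[0,2\epsilon]\cup[1-2\epsilon,1]$. We put $r_0:=0$ and $r_{k+1}:=1$. Since $r_j$ is nondecreasing in $j$, there is an index $l$ with $x_l^2=r_{l+1}-r_l\ge1-4\epsilon$. Namely, $x\in U_\epsilon$.

Outside $U_\epsilon$, some summand in \eqref{grad} therefore exceeds $1/2$, and $|\xi|^2\ge1/(2k^2)$. Thus $\rho^{\,n-k-1}\le e^{-(n-k-1)/(4k^2)}$. Finally, $n-k-1\ge n/2-1\ge2n/5$.
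\end{proof}

Although $H$ is unbounded as $\epsilon\to0$, the remaining factor of $\Theta_\epsilon$ has bounded integral.

\begin{lemma}\label{Lem:Bezout}
For every $\epsilon$, we have $\displaystyle\int_{S^k}|\det(1-\xi\xi^T+iH)|\,dx\le4\cdot192^k$.
\end{lemma}
\begin{proof}
Let $\Gamma:=\{(x,\xi(x)):x\in S^k\}\subset[-1,1]^{2k+2}$. The modulus of a complex determinant is at most the real volume spanned by its columns. Hence
\[
|\det(1-\xi\xi^T+iH)|^2\le\det\big((1-\xi\xi^T)^2+H^2\big)\le\det(1+H^2).
\]
Since $d\xi(v)=Hv-\langle\xi,v\rangle x$, the integral in question is at most the $k$-dimensional area of $\Gamma$. This area is at most the sum of the areas, counted with multiplicity, of the projections of $\Gamma$ to the coordinate $k$-planes. The number of these planes is $\binom{2k+2}{k}\le2^{2k+1}$, and each projection lies in a cube of volume $2^k$.

To bound the multiplicity, we introduce $w_j:=(r_j(1-r_j)+\epsilon)^{-1/2}$ as additional unknowns. Then
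\[
|x|^2=1,\qquad w_j^2\,(r_j(1-r_j)+\epsilon)=1\quad(1\le j\le k).
\]
These equations have degrees $2$ and $6$, and they are independent along their solution set. Moreover, $\xi=\frac1k\sum_jw_j(x^{[j]}-r_jx)$ is a polynomial of degree $4$ in $(x,w)$. Hence each preimage of a regular value of a coordinate projection gives a nondegenerate solution of $2k+1$ polynomial equations in the $2k+1$ unknowns $(x,w)$. By B\'ezout's theorem \cite[Section 11.5]{BCR}, the number of such solutions is at most the product of the degrees, and so at most $2\cdot6^k\cdot4^k$.

By Sard's theorem, almost every value is regular. Thus the area of $\Gamma$ is at most $2^{2k+1}\cdot2^k\cdot2\cdot24^k=4\cdot192^k$.
\end{proof}

\subsection{Proof of Theorem \ref{main3}}

\begin{theorem}\label{main3b}
Let $n\ge10$ and $1\le k\le n/2$. Then
\[
k+1\le\frac{\cV(k,n)}{\vol(S^n)}\le k+1+2(6000n)^{k/2}e^{-n/(10k^2)} .
\]
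If $10k^3\log(6000n)\le n$, the last term is at most $2e^{-n/(20k^2)}$.
\end{theorem}
\begin{proof}
The lower bound follows from Theorem \ref{main2b}. For the upper bound, we apply Proposition \ref{Prop:Lf} to $f_\epsilon$ and let $\epsilon\to0$. Lemmas \ref{Lem:caps}, \ref{Lem:out} and \ref{Lem:Bezout} give
\[
\cV(k,n)\le(k+1)\vol(S^n)+2\cdot192^k\,\vol(S^{n-k})\,e^{-n/(10k^2)} .
\]
Wallis' identity $\int_0^\pi\sin^{d-1}t\,dt\int_0^\pi\sin^dt\,dt=2\pi/d$ implies
\[
\frac{\vol(S^d)}{\vol(S^{d-1})}=\int_0^\pi\sin^{d-1}t\,dt\ge\Big(\frac{2\pi}{d}\Big)^{1/2}.
\]
Therefore $\vol(S^{n-k})\le(n/2\pi)^{k/2}\vol(S^n)$. Since $192^2/2\pi<6000$, the upper bound follows. The last assertion holds because its hypothesis is equivalent to $(6000n)^{k/2}\le e^{n/(20k^2)}$.
\end{proof}

\appendix
\section{Proof of Lemma \ref{Lem:Legendre}}

Let $P_m$ be the Legendre polynomial. For $x\ge1$, put $P_m^j(x):=(x^2-1)^{j/2}\frac{d^j}{dx^j}P_m(x)$. We use three classical formulas (see \cite[Ch.\ XV]{WW}), namely, Laplace's integral, the addition theorem and Murphy's expansion:
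\begin{gather*}
\frac1{2\pi}\int_0^{2\pi}\big(x+\sqrt{x^2-1}\cos\alpha\big)^m\cos j\alpha\,d\alpha=\frac{m!}{(m+j)!}P_m^j(x),\\
P_m\big(x^2-(x^2-1)\cos t\big)=P_m(x)^2+2\sum_{j=1}^m(-1)^j\frac{(m-j)!}{(m+j)!}P_m^j(x)^2\cos jt,\\
P_m(1+2w)=\sum_{l=0}^m\frac{(m+l)!}{(m-l)!\,(l!)^2}\,w^l .
\end{gather*}

Both sides of the identity in Lemma \ref{Lem:Legendre} are continuous, and even in $b$. So we may assume $b\ge0$ and $\delta:=a^2-b^2>0$. We take $x=a/\sqrt\delta$, so that $x^2-1=b^2/\delta$. By the first formula, the Fourier coefficients of $u=(a+b\cos\alpha)^m$ are
\[
u_{\pm j}=\delta^{m/2}\frac{m!}{(m+j)!}P_m^j(x).
\]
In the second formula, the argument of $P_m$ is $1+2w$ with $w=(b^2/\delta)\sin^2(t/2)$. We expand it by the third formula, and use
\[
\sin^{2l}(t/2)=4^{-l}\sum_{|j|\le l}(-1)^j\binom{2l}{l+j}e^{ijt}.
\]
Comparing Fourier coefficients in $t$, we obtain
\[
u_j^2=\frac{(m!)^2}{(m+j)!\,(m-j)!}\sum_{l=0}^m\binom{2l}{l+j}\frac{(m+l)!}{4^l(m-l)!\,(l!)^2}\,b^{2l}\delta^{m-l}.
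\]

Now we substitute this into $B[u]=3u_0^2-4u_1^2+u_2^2$. A direct calculation shows
\begin{multline*}
3-\frac{4ml}{(m+1)(l+1)}+\frac{m(m-1)\,l(l-1)}{(m+1)(m+2)(l+1)(l+2)}\\
=\frac{6(m+l+1)(m+l+2)}{(m+1)(m+2)(l+1)(l+2)} .
\end{multline*}
Consequently,
\[
B[(a+b\cos\alpha)^m]=\frac{6}{(m+2)!}\sum_{l=0}^m\binom ml\tau_l\,b^{2l}\delta^{m-l}.
\]
Dividing by the value $6\tau_m/(m+2)!$ at $a=b=1$ proves the lemma. \qed

\end{document}
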